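# Category $\mathcal O$ for quasi-reductive Lie superalgebras by truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, Nakano and Wilbert proved four theorems on parabolic category $\mathcal O$ for a quasi-reductive Lie superalgebra. Its Ext groups are relative cohomology groups, its cohomology is finitely generated, it is standardly stratified, and complexity is bounded by the odd dimension. We give short, case-free proofs of all four and remove the hypothesis "almost simple" from the second. One auxiliary assertion of theirs, that the cohomology ring is a tensor product of rings, fails for $\mathfrak{sl}(2|1)$. We prove it as a statement about modules and determine the ring exactly.

## 1. Introduction

### Setting

Let $\mathfrak g=\mathfrak g_{\bar0}\oplus\mathfrak g_{\bar1}$ be a finite-dimensional complex Lie superalgebra, with $\mathfrak g_{\bar0}$ reductive and $\mathfrak g_{\bar1}$ semisimple over $\mathfrak g_{\bar0}$. Fix a Cartan subalgebra $\mathfrak t\subset\mathfrak g_{\bar0}$.

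A principal parabolic subalgebra is specified by a real linear functional on the span of the roots. Extend it to an additive map $\operatorname{ht}:\mathfrak t^*\to\mathbb R$, and say that a vector of weight $\nu$ has *height* $\operatorname{ht}(\nu)$. For a weight module $X$, write $X_d$, $X_{\ge d}$, $X_{>d}$ for its parts of the indicated heights. The sign of the height gives
$$\mathfrak g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n^+,\qquad \mathfrak p=\mathfrak l\oplus\mathfrak n^+ .$$
Put $\mathfrak k=\mathfrak l_{\bar0}$, a Levi subalgebra of $\mathfrak g_{\bar0}$.

For a subalgebra $\mathfrak a\supset\mathfrak k$, let $\mathcal C(\mathfrak a)$ be the category of $\mathfrak a$-supermodules that are sums of finite-dimensional simple $\mathfrak k$-modules, with even morphisms. Let $\mathcal O=\mathcal O^{\mathfrak p}\subset\mathcal C(\mathfrak g)$ consist of the finitely generated, locally $\mathfrak n^+$-finite modules.

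This is the category of [LNW]. Semisimplicity over $\mathfrak k$ is implicit there and explicit in [GN]. Their axiom that a module be a direct sum of finite-dimensional $\mathfrak l$-modules follows from (2.1) below. We write $\mathcal O_{\bar0}$ for the corresponding category of ordinary $\mathfrak g_{\bar0}$-modules.

Relative cohomology has classes of both parities. With $\Pi$ the parity change, put
$$\mathbf{Ext}^\bullet(M,N)=\operatorname{Ext}^\bullet_{\mathcal O}(M,N\oplus\Pi N),\qquad R=\mathbf{Ext}^\bullet(\mathbb C,\mathbb C).$$
We also use the polynomial and invariant rings
$$S=\operatorname{Sym}(\mathfrak g_{\bar1}^*),\qquad A=S^{\mathfrak g_{\bar0}},\qquad I=\operatorname{Sym}(\mathfrak g_{\bar0}^*)^{\mathfrak g_{\bar0}},\qquad J=\operatorname{Sym}(\mathfrak k^*)^{\mathfrak k}.$$
Linear functions have degree $1$ in $S$, and degree $2$ in $I$ and $J$.

### Results

**Theorem A.** For $M,N\in\mathcal O$ and $i\ge0$, the natural map $\operatorname{Ext}^i_{\mathcal O}(M,N)\to\operatorname{Ext}^i_{(\mathfrak g,\mathfrak k)}(M,N)$ is an isomorphism.

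**Theorem B.**

1. The algebra $R$ is finitely generated. If $M,N\in\mathcal O$ and at least one of them is finite-dimensional, then $\mathbf{Ext}^\bullet(M,N)$ is finitely generated over $A$, and hence over $R$.
2. As graded $A$-modules, $R\cong A\otimes H^\bullet(\mathfrak g_{\bar0},\mathfrak k;\mathbb C)\cong A\otimes\operatorname{Ext}^\bullet_{\mathcal O_{\bar0}}(\mathbb C,\mathbb C)$.
3. As graded algebras, $R\cong A\otimes_IJ$. Here $I\to J$ is restriction, and $I\to A$ sends $f$ to the function $y\mapsto f([y,y])$.

**Theorem C.** Every object of $\mathcal O$ has finite length, and $\mathcal O$ has enough injectives. The simple objects $L(\lambda)$ are indexed by a preordered set $\Lambda$ whose associated poset $\bar\Lambda$ is interval-finite. There are objects $\nabla(\lambda)$ such that:

1. every composition factor $L(\mu)$ of $\nabla(\lambda)$ has $\mu\le\lambda$;
2. the injective hull of $L(\lambda)$ has a finite filtration starting with $\nabla(\lambda)$, whose other factors are $\nabla(\mu)$ with $\bar\mu>\bar\lambda$.

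Thus $\mathcal O$ is standardly stratified in the sense of [LNW, §2.3]. The conditions there on directed unions are automatic for objects of finite length.

**Theorem D.** For $M\in\mathcal O$, with $L$ running over the simple objects,
$$\sum_L\dim\operatorname{Ext}^n_{\mathcal O}(M,L)=O\big(n^{\dim\mathfrak g_{\bar1}-1}\big).$$
That is, the complexity of $M$ is at most $\dim\mathfrak g_{\bar1}$.

### Previous work

Theorems A, C, D and B(2) are due to Lai, Nakano and Wilbert [LNW, §1.4]; see also the survey [GN]. So is B(1) in two cases: when both modules are finite-dimensional, and when $M$ is finite-dimensional and $\mathfrak g$ is almost simple.

Several special cases came earlier.

- Boe, Kujawa and Nakano treated the category of finite-dimensional modules [BKN1, BKN2].
- Maurer proved finite generation of relative cohomology with finite-dimensional coefficients [Mau], using the Hochschild–Serre filtration that we also use.
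- Coulembier and Serganova proved finiteness of complexity for basic classical superalgebras and Borel subalgebras [CS].
- For a Borel subalgebra of a semisimple Lie algebra, Theorem A was stated by Delorme and proved by Coulembier and Mazorchuk [CM, Theorem 9].

The truncated modules used below go back to [BGG, RW], and the weight argument in Lemma 1 appears in [CM, Lemma 11]. Our proof of Theorem C adapts the construction of standard flags by Soergel [So] and Brundan [Br, §4]; see also [Maz]. We claim no novelty for that construction.

### What is new

**Theorem A.** The proof in [LNW] uses projective covers, the derived functors of "largest submodule in $\mathcal O$", and a relative Grothendieck spectral sequence. It reduces to the parabolic Lie algebra case, which it quotes. The proof in [CM] needs central characters, finite length and projective covers. We let the truncation level depend on the target module, and then none of these is needed. Section 2 is the whole proof, including the Lie algebra case.

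**Theorem B(1).** In [LNW], infinite-dimensional coefficients require a harmonic decomposition of $S$ and a case-by-case study of generic stabilizers. We observe that only finitely many isotypic components of $S$ contribute. This works for every quasi-reductive $\mathfrak g$, and for either argument of Ext.

**Theorem C.** The filtration is read off from the same truncated modules. This replaces the Ext-orthogonality theorem and the cohomological criterion of [LNW, §7].

**Theorem D.** A dimension count replaces the uniform bounds on composition multiplicities in [LNW]. Those bounds rest on there being only finitely many blocks of $\mathcal O_{\bar0}$ up to equivalence.

**Theorem B(3).** In [LNW], B(2) is asserted to be a ring isomorphism, whereas [GN] states only a module isomorphism. Section 7 shows that the ring assertion is false and proves B(3) in its place. The self-bracket map plays a similar role in the work of Sam and Snowden on flag supervarieties [SS]. No other result here depends on Section 7.

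## 2. Truncation and the proof of Theorem A

Write $\otimes_{\mathfrak a}$ for $\otimes_{U(\mathfrak a)}$, and put $\operatorname{Ind}V=U(\mathfrak g)\otimes_{\mathfrak p}V$. By PBW, $\operatorname{Ind}V=U(\mathfrak n^-)\otimes V$.

Each $M\in\mathcal O$ is generated by a finite-dimensional $\mathfrak k$-submodule $W$. The space $U(\mathfrak p)W=U(\mathfrak n^+)U(\mathfrak l)W$ is finite-dimensional, because $U(\mathfrak l)$ is finite over $U(\mathfrak k)$. Hence $\mathcal O$ consists exactly of the quotients of the modules $\operatorname{Ind}V$ with $V\in\mathcal C(\mathfrak p)$ finite-dimensional. In particular,
$$\dim M_{\ge d}<\infty\qquad(M\in\mathcal O,\ d\in\mathbb R).\tag{2.1}$$
Since $U(\mathfrak g)$ is noetherian, $\mathcal O$ is closed under submodules and is abelian. It is also closed under tensoring with its finite-dimensional objects.

We recall the standard description of relative Ext ([Ku, §3.1], [BKN1, §2]). For $W\in\mathcal C(\mathfrak k)$, the module $U(\mathfrak a)\otimes_{\mathfrak k}W$ is projective in $\mathcal C(\mathfrak a)$. The Koszul resolution consists of such modules. So $\operatorname{Ext}_{(\mathfrak a,\mathfrak k)}(X,N)$ is Ext in $\mathcal C(\mathfrak a)$, and it is computed by the complex
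$$\operatorname{Hom}_{\mathfrak k}\big({\textstyle\bigwedge^\bullet}(\mathfrak a/\mathfrak k)\otimes X,\ N\big),\tag{2.2}$$
with super exterior powers. The functor $\operatorname{Ind}$ is exact and preserves projectives. This gives Shapiro's lemma:
$$\operatorname{Ext}^i_{(\mathfrak g,\mathfrak k)}(\operatorname{Ind}V,N)=\operatorname{Ext}^i_{(\mathfrak p,\mathfrak k)}(V,N).$$

**Lemma 1.** Let $F\in\mathcal C(\mathfrak p)$ be finitely generated and projective, let $b\in\mathbb R$, and put $Q=\operatorname{Ind}(F/F_{>b})$. Then $Q\in\mathcal O$. For every $N\in\mathcal O$ with $N_{>b}=0$,
$$\operatorname{Hom}_{\mathfrak g}(Q,N)=\operatorname{Hom}_{\mathfrak p}(F,N),\qquad \operatorname{Ext}^i_{(\mathfrak g,\mathfrak k)}(Q,N)=0\quad(i>0).$$

*Proof.* All heights in $\mathfrak p$ are nonnegative, so $F_{>b}$ is a submodule. It has finite codimension because $F$ is finitely generated over $U(\mathfrak n^+)$. Thus $Q\in\mathcal O$.

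All heights in $\bigwedge^\bullet(\mathfrak p/\mathfrak k)\otimes F_{>b}$ exceed $b$, and $\mathfrak k$-maps preserve height. So the complex (2.2) computing $\operatorname{Ext}^\bullet_{(\mathfrak p,\mathfrak k)}(F_{>b},N)$ is zero. Shapiro's lemma and the long exact sequence give
$$\operatorname{Ext}^i_{(\mathfrak g,\mathfrak k)}(Q,N)=\operatorname{Ext}^i_{(\mathfrak p,\mathfrak k)}(F/F_{>b},N)=\operatorname{Ext}^i_{(\mathfrak p,\mathfrak k)}(F,N).$$
Since $F$ is projective, the lemma follows. ∎

*Proof of Theorem A.* Given $X,N\in\mathcal O$, choose $b$ with $X_{>b}=N_{>b}=0$, and a finite-dimensional $\mathfrak k$-submodule $W$ generating $X$. Lemma 1 with $F=U(\mathfrak p)\otimes_{\mathfrak k}W$ gives
$$\text{a surjection }Q\to X\text{ in }\mathcal O\text{ with }\operatorname{Ext}^{>0}_{(\mathfrak g,\mathfrak k)}(Q,N)=0.\tag{2.3}$$

The rest is dimension shifting for Yoneda Ext. The natural maps $\varphi^i$ commute with the connecting maps $\delta$, and $\varphi^0$ is bijective. Let $i>0$, and assume that $\varphi^{i-1}$ is bijective for all pairs of modules.

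*Surjectivity.* Take $0\to K\to Q\to M\to0$ from (2.3). Every class in $\operatorname{Ext}^i_{(\mathfrak g,\mathfrak k)}(M,N)$ is in the image of $\delta$. So it equals $\delta\varphi^{i-1}\eta=\varphi^i\delta\eta$ for some $\eta\in\operatorname{Ext}^{i-1}_{\mathcal O}(K,N)$.

*Injectivity.* Suppose $\varphi^i\xi=0$, and represent $\xi$ by an exact sequence $0\to N\to\cdots\to X\to M\to0$ in $\mathcal O$. The pullback of $\xi$ to $X$ is zero. Take $Q\to X$ from (2.3), and let $K$ be the kernel of $Q\to M$. Then $\xi=\delta\eta$ for some $\eta\in\operatorname{Ext}^{i-1}_{\mathcal O}(K,N)$. Since $\delta\varphi^{i-1}\eta=0$, the class $\varphi^{i-1}\eta$ is restricted from $Q$. By induction so is $\eta$. Hence $\xi=0$. ∎

The isomorphism is induced by an exact inclusion of categories, so it respects Yoneda products.

## 3. Classical input

The other theorems use three classical facts about the reductive Lie algebra $\mathfrak g_{\bar0}$.

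**(F1)** (Harish-Chandra, Bernstein–Gelfand–Gelfand; see [Hu, Chapter 1].) Each $Y\in\mathcal O_{\bar0}$ has finite length. It is the direct sum of its generalized eigenspaces $Y^\chi$ for the centre of $U(\mathfrak g_{\bar0})$. Each central character $\chi$ belongs to finitely many simple objects, of which at most one is finite-dimensional.

**(F2)** (Hilbert.) The algebra $A$ is finitely generated. For each finite-dimensional simple $\mathfrak g_{\bar0}$-module $W$, the $A$-module $\operatorname{Hom}_{\mathfrak g_{\bar0}}(W,S)$ is finitely generated. The usual proof by the Reynolds operator applies because $S$ is semisimple.

**(F3)** (H. Cartan, Borel [Bo].) The Chern–Weil map $J\to H^\bullet(\mathfrak g_{\bar0},\mathfrak k;\mathbb C)$ is surjective with kernel $I_+J$, where $+$ denotes the part of positive degree. This is Borel's presentation of the cohomology of a flag variety. In particular, this cohomology lies in even degrees.

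**Lemma 2.** The categories $\mathcal O_{\bar0}$ and $\mathcal O$ have enough projectives, and their objects have finite length.

*Proof.* Since $U(\mathfrak g)$ is finite over $U(\mathfrak g_{\bar0})$, objects of $\mathcal O$ restrict to objects of $\mathcal O_{\bar0}$. So they have finite length.

Let $Y=Y^\chi\in\mathcal O_{\bar0}$ be generated by a finite-dimensional $\mathfrak k$-module $W$. Choose $b$ bounding the heights in all simple objects with central character $\chi$. Lemma 1 for $\mathfrak g_{\bar0}$, with $F=U(\mathfrak p_{\bar0})\otimes_{\mathfrak k}W$, gives a surjection $Q\to Y$. The summand $Q^\chi$ still surjects onto $Y$. It is projective, because
$$\operatorname{Hom}(Q^\chi,X)=\operatorname{Hom}(Q,X^\chi)=\operatorname{Hom}_{\mathfrak k}(W,X^\chi)$$
is exact in $X$.

Finally, $U(\mathfrak g)\otimes_{\mathfrak g_{\bar0}}-$ sends $\mathbb Z/2$-graded objects of $\mathcal O_{\bar0}$ into $\mathcal O$, since it sends $U(\mathfrak g_{\bar0})\otimes_{\mathfrak p_{\bar0}}V$ to $\operatorname{Ind}(U(\mathfrak p)\otimes_{\mathfrak p_{\bar0}}V)$. It is left adjoint to restriction, so it preserves projectives. Each $M\in\mathcal O$ is a quotient of $U(\mathfrak g)\otimes_{\mathfrak g_{\bar0}}M$, and hence of a projective. ∎

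## 4. Proof of Theorem B(1) and B(2)

By Theorem A and (2.2), $\mathbf{Ext}^\bullet(M,N)$ is the cohomology of
$$\bigoplus_{p,q}\operatorname{Hom}_{\mathfrak k}\big({\textstyle\bigwedge^q}(\mathfrak g_{\bar0}/\mathfrak k)\otimes M,\ S^p\otimes N\big).$$
Here maps of both parities are allowed, and the total degree is $p+q$.

The differential is $\partial=\partial_0+\partial_1+\partial_2$, where $\partial_j$ raises $p$ by $j$. The term $\partial_0$ is the differential for $(\mathfrak g_{\bar0},\mathfrak k)$. The term $\partial_1$ comes from the action of $\mathfrak g_{\bar1}$ on $M$ and $N$, and $\partial_2$ comes from the bracket of two odd elements.

Filtering by $p$ gives the Hochschild–Serre spectral sequence. By Theorem A for $\mathfrak g_{\bar0}$, it reads
$$E_1^{p,q}=\operatorname{Ext}^q_{\mathcal O_{\bar0}}(M,S^p\otimes N)\ \Longrightarrow\ \mathbf{Ext}^{p+q}(M,N).\tag{4.1}$$
It is confined to $p\ge0$ and $0\le q\le m$, where $m=\dim\mathfrak g_{\bar0}/\mathfrak k$.

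The ring $R$ acts by cup product. We use the sign convention in which the cochain algebra of $\mathfrak g$ is $\bigwedge\mathfrak g_{\bar0}^*\otimes S$ with $S$ central. Elements of $A$ are relative cocycles. So $A$ maps to the centre of $R$, and (4.1) is a spectral sequence of $A$-modules. On $E_1$, the action is induced by multiplication in $S$.

*Proof of B(1).* Decompose $S$ into isotypic components. As an $A$-module,
$$E_1=\bigoplus_W\operatorname{Hom}_{\mathfrak g_{\bar0}}(W,S)\otimes\operatorname{Ext}^\bullet_{\mathcal O_{\bar0}}(M,W\otimes N),\tag{4.2}$$
where $W$ runs over the finite-dimensional simple $\mathfrak g_{\bar0}$-modules. By (2.2), the second factor equals
$$\operatorname{Ext}^\bullet_{\mathcal O_{\bar0}}(W^*,M^*\otimes N)\ \text{ if }\dim M<\infty,\qquad \operatorname{Ext}^\bullet_{\mathcal O_{\bar0}}(M\otimes N^*,W)\ \text{ if }\dim N<\infty.$$
In either case it is finite-dimensional, by (2.1) and (2.2).

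This factor vanishes unless the central character of $W^*$ occurs in $M^*\otimes N$, respectively that of $W$ occurs in $M\otimes N^*$. By (F1), only finitely many $W$ contribute. By (F2), $E_1$ is therefore a noetherian $A$-module. Its subquotient $E_\infty$ is finitely generated. So is $\mathbf{Ext}^\bullet(M,N)$, since the filtration is finite in each degree.

In particular, $R$ is finite over $A$, so it is a finitely generated algebra. ∎

Since $A$ is finite over its even-degree subalgebra, B(1) also holds if one keeps only the parity-preserving classes $\operatorname{Ext}^\bullet_{\mathcal O}$ and the even part of $A$.

*Proof of B(2).* Take $M=N=\mathbb C$. By (F1), only $W=\mathbb C$ contributes to (4.2). So
$$E_1^{p,q}=A^p\otimes H^q(\mathfrak g_{\bar0},\mathfrak k;\mathbb C).$$
The differential $d_r$ has bidegree $(r,1-r)$. It vanishes for odd $r$, because $\partial_1=0$ and so $\partial$ preserves $p$ modulo $2$. It vanishes for even $r$, because only even $q$ occur, by (F3).

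Thus $E_1=E_\infty$. Homogeneous lifts of a basis of $H^\bullet(\mathfrak g_{\bar0},\mathfrak k;\mathbb C)$ therefore form an $A$-basis of $R$. ∎

In particular, restriction to $\mathfrak g_{\bar0}$ induces an isomorphism
$$R/A_+R\ \cong\ H^\bullet(\mathfrak g_{\bar0},\mathfrak k;\mathbb C).\tag{4.3}$$

## 5. Proof of Theorem D

**Lemma 3.** Let $W$ be a finite-dimensional $\mathfrak p_{\bar0}$-module that is semisimple over $\mathfrak k$. Counting maps of both parities, and summing over the simple objects of $\mathcal O$,
$$\sum_L\dim\operatorname{Hom}_{\mathfrak p_{\bar0}}(W,L)\le 2^{1+\dim\mathfrak p_{\bar1}}\dim W .$$

*Proof.* Put $V=U(\mathfrak p)\otimes_{\mathfrak p_{\bar0}}(W\oplus\Pi W)$. Then $\dim V$ is the right-hand side. By adjunction, the terms on the left are $m_L=\dim\operatorname{Hom}_{\mathcal O}(\operatorname{Ind}V,L)$.

By Schur's lemma, $\operatorname{Ind}V$ surjects onto $\bigoplus_LL^{\oplus m_L}$. Taking $\mathfrak n^-$-coinvariants, $V$ surjects onto $\bigoplus_L(L/\mathfrak n^-L)^{\oplus m_L}$. Each $L/\mathfrak n^-L$ is nonzero, because $L$ has a greatest height. So $\sum_Lm_L\le\dim V$. ∎

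*Proof of Theorem D.* Choose a projective resolution $P_\bullet\to M$ in $\mathcal O_{\bar0}$. Choose finite-dimensional $\mathfrak p_{\bar0}$-submodules $V_q$ generating $P_q$. For $N=L$, the term $E_1^{p,q}$ of (4.1) is a subquotient of
$$\operatorname{Hom}_{\mathfrak g_{\bar0}}(P_q,S^p\otimes L)\ \subset\ \operatorname{Hom}_{\mathfrak p_{\bar0}}\big(V_q\otimes(S^p)^*,L\big).$$
Summing over $L$ and applying Lemma 3 gives
$$\sum_L\dim\mathbf{Ext}^n(M,L)\le2^{1+\dim\mathfrak p_{\bar1}}\sum_{q=0}^m\dim V_q\cdot\dim S^{n-q}.$$
The right-hand side is $O(n^{\dim\mathfrak g_{\bar1}-1})$. If $\mathfrak g_{\bar1}=0$, it is zero for $n>m$. ∎

## 6. Proof of Theorem C

We prove the dual statement for projective covers, which exist by Lemma 2, and then dualize.

**The preorder.** Let $\Lambda$ be the set of isomorphism classes of simple objects in $\mathcal C(\mathfrak l)$. Each $\lambda\in\Lambda$ is finite-dimensional and lies in a single height $|\lambda|$. The same holds for its projective cover $T(\lambda)$, an indecomposable summand of $U(\mathfrak l)\otimes_{\mathfrak k}\lambda$.

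Let $\Gamma\subset\mathbb R_{\ge0}$ be the additive monoid generated by the absolute values of the heights of the roots. Define
$$\mu\le\lambda\iff|\lambda|-|\mu|\in\Gamma .$$
Two elements are equivalent exactly when their heights agree. Bounded subsets of $\Gamma$ are finite, so $\bar\Lambda$ is interval-finite.

**Simple and standard objects.** Put $\Delta(\lambda)=\operatorname{Ind}T(\lambda)$, with $\mathfrak n^+$ acting on $T(\lambda)$ by zero. The component of greatest height in $\Delta(\lambda)$ is $T(\lambda)$, and it generates $\Delta(\lambda)$. So a submodule is proper exactly when its component of height $|\lambda|$ lies in the unique maximal submodule of $T(\lambda)$. Hence $\Delta(\lambda)$ has a unique maximal submodule and is indecomposable. Its simple quotient $L(\lambda)$ has top component $\lambda$.

Conversely, the top component of a simple $L\in\mathcal O$ is killed by $\mathfrak n^+$ and contains some $\lambda$. So $L\cong L(\lambda)$, and $\Lambda$ indexes the simple objects.

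All heights in $\Delta(\lambda)$ lie in $|\lambda|-\Gamma$. So its composition factors $L(\mu)$ satisfy $\mu\le\lambda$.

**Projective covers.** Let $P(\lambda)$ be the projective cover of $L(\lambda)$, and choose $b$ with $P(\lambda)_{>b}=0$. Put
$$F=U(\mathfrak p)\otimes_{\mathfrak l}T(\lambda),\qquad V=F/F_{>b},\qquad Q=\operatorname{Ind}V.$$
Lift $T(\lambda)\to\lambda\subset L(\lambda)$ to an $\mathfrak l$-map into $P(\lambda)$. By Lemma 1 this gives a map $Q\to P(\lambda)$ whose composite to $L(\lambda)$ is nonzero. The map is therefore surjective, and $P(\lambda)$ is a summand of $Q$.

For $d\le b$, we have $V_d=U(\mathfrak n^+)_{d-|\lambda|}\otimes T(\lambda)$ as an $\mathfrak l$-module. Tensoring with a finite-dimensional module preserves projectives. So $V_d$ is a sum of modules $T(\mu)$ with $|\mu|=d$. Moreover, $V_{|\lambda|}=T(\lambda)$, and $V_d=0$ unless $d\in|\lambda|+\Gamma$.

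Consider the additive functors
$$\operatorname{gr}_dX=U(\mathfrak g)X_{\ge d}\,/\,U(\mathfrak g)X_{>d}.$$
Since $Q=U(\mathfrak n^-)\otimes V$, we have $U(\mathfrak g)Q_{\ge d}=\operatorname{Ind}V_{\ge d}$, and likewise for $>d$. So this filtration of $Q$ is finite, and $\operatorname{gr}_dQ=\operatorname{Ind}V_d$ is a direct sum of modules $\Delta(\mu)$ with $|\mu|=d$. By Krull–Schmidt, so is its summand $\operatorname{gr}_dP(\lambda)$.

The top layer $\operatorname{gr}_{|\lambda|}P(\lambda)$ is a summand of $\Delta(\lambda)$ and surjects onto $L(\lambda)$. So it equals $\Delta(\lambda)$. Thus $P(\lambda)$ has a finite filtration with top $\Delta(\lambda)$, whose other factors are $\Delta(\mu)$ with $\bar\mu>\bar\lambda$.

**Duality.** Apply all of this to $-\operatorname{ht}$, and mark the resulting category and objects with a superscript $-$. The algebra $\mathfrak l$ and the monoid $\Gamma$ are unchanged.

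The graded dual $X^\vee=\bigoplus_d(X_d)^*$ is an exact anti-equivalence $\mathcal O^-\to\mathcal O$. Indeed, (2.1) for $\mathcal O^-$ shows that $X^\vee$ is locally $\mathfrak n^+$-finite and that $X^{\vee\vee}\cong X$. Also, $X^\vee$ has finite length, so it is finitely generated.

The height of $\lambda^*$ for $-\operatorname{ht}$ is $|\lambda|$, so $\lambda\mapsto\lambda^*$ matches the two preorders. Comparing top components gives $L^-(\lambda^*)^\vee=L(\lambda)$. Hence $P^-(\lambda^*)^\vee$ is the injective hull of $L(\lambda)$, and the objects
$$\nabla(\lambda)=\Delta^-(\lambda^*)^\vee$$
have both required properties. ∎

## 7. The ring structure

*Proof of Theorem B(3).* We use the Chern–Weil construction in $\bigwedge\mathfrak g_{\bar0}^*\otimes S^{\mathrm{even}}$. This is a graded-commutative differential subalgebra of the cochains of $\mathfrak g$. Its relative cochains are the $\mathfrak k$-invariant elements killed by contraction with $\mathfrak k$.

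Let $\theta_1:\mathfrak g\to\mathfrak g_{\bar0}$ and $\theta_0:\mathfrak g\to\mathfrak k$ be the projections given by parity and height, viewed as $\mathfrak g_{\bar0}$-valued $1$-cochains. Put
$$\theta_s=\theta_0+s(\theta_1-\theta_0),\qquad\Omega_s=\partial\theta_s+\tfrac12[\theta_s,\theta_s].$$
Each $\theta_s$ is $\mathfrak k$-equivariant and is the identity on $\mathfrak k$. Hence $\Omega_s$ and $\theta_1-\theta_0$ are equivariant and are killed by contraction with $\mathfrak k$.

The curvature $\Omega_1$ vanishes whenever one argument is even. On $\mathfrak g_{\bar1}$ it is the quadratic map $y\mapsto c[y,y]$, where $c\neq0$ is a normalizing constant.

The Chern–Weil homomorphism $w:J\to R$ is given by $w(f)=[f(\Omega_0/c)]$. Its composite with restriction to $\mathfrak g_{\bar0}$ is the map in (F3), up to normalization. For $f\in I$ of polynomial degree $r\geq1$, the usual transgression formula reads
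$$f(\Omega_1)-f(\Omega_0)=\partial\Big(r\int_0^1f(\theta_1-\theta_0,\Omega_s,\dots,\Omega_s)\,ds\Big).$$
This is a formal consequence of the invariance of $f$ and the Bianchi identity [KN, Chapter XII]. The integrand is a relative cochain. So $w(f|_{\mathfrak k})$ is the class of $y\mapsto f([y,y])$, and we obtain a homomorphism of graded $A$-algebras
$$\psi:A\otimes_IJ\to R .$$

By (4.3), the reduction of $\psi$ modulo $A_+$ is the map $J/I_+J\to H^\bullet(\mathfrak g_{\bar0},\mathfrak k;\mathbb C)$. This is an isomorphism by (F3). So $\psi$ is surjective, by the graded Nakayama lemma. Since $R$ is free over $A$, the map $\psi$ splits as a map of $A$-modules. Its kernel $K$ therefore satisfies $K=A_+K$, so $K=0$. ∎

**Counterexample to the ring isomorphism in [LNW].** Let $\mathfrak g=\mathfrak{sl}(2|1)$ and let $\mathfrak p$ be a Borel subalgebra. Then $\mathfrak g_{\bar0}\cong\mathfrak{gl}_2$ and $\mathfrak k=\mathfrak t$, so
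$$J=\mathbb C[x_1,x_2],\qquad I=\mathbb C[x_1+x_2,\ x_1x_2].$$
An odd element is $y=\left(\begin{smallmatrix}0&u\\v&0\end{smallmatrix}\right)$, with $u$ a column and $v$ a row. The invariant ring is $A=\mathbb C[z]$ with $z=vu$.

The $\mathfrak{gl}_2$-block of $[y,y]$ is $2uv$, which has trace $2z$ and determinant $0$. So $I\to A$ is surjective with kernel $(x_1x_2)$, and
$$R\cong\mathbb C[x_1,x_2]/(x_1x_2).$$
This ring is reduced. On the other hand,
$$A\otimes H^\bullet(\mathfrak g_{\bar0},\mathfrak t;\mathbb C)\cong\mathbb C[z,x]/(x^2)$$
is not reduced. The two rings are therefore not isomorphic.

The argument in [LNW, §5.6] treats the cochains of $(\mathfrak g_{\bar0},\mathfrak k)$ as a subcomplex of those of $(\mathfrak g,\mathfrak k)$. Because of the term $\partial_2$, they are in general only a quotient complex.
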